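\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Invasion and Marginal Locking in a Non-conserved Model: Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The synchronization mechanism proposed by Middleton and Tang for the
Olami-Feder-Christensen model is examined without approximation, on lattices of
arbitrary size. With periodic boundaries, every orbit is proved to approach
period $1-4\alpha$ exponentially, for all $0<\alpha<1/4$. Contrary to the
accepted picture, arbitrarily large avalanches can persist forever, for an open
set of initial conditions. An open boundary is proved to destroy the periodicity
at every depth, however small $\alpha$ is. A boundary weakened to less than
$(1-4\alpha)/(1-\alpha)$ of its full strength invades the periodic state at
nonzero speed and locks the whole lattice, with avalanches that grow with the
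system size. At full strength, locking is proved impossible for
$\alpha\le0.16$. For small $\alpha$ the open system thus lies just beyond the
edge of locking.
\end{abstract}
\maketitle

Whether self-organized criticality \cite{btw} can survive bulk dissipation has
been debated mostly through the earthquake model of Olami, Feder, and Christensen
(OFC) \cite{ofc}. Middleton and Tang (MT) \cite{mt} observed that the model
becomes periodic on a torus (see also \cite{socolar,grassberger}), and that a
correlated region invades the lattice from an open boundary. They attributed the
invasion to ``marginal'' phase locking, on the basis of a two-site calculation
and a directed toy model. Later work has refined this picture by simulation and
by scaling or mean-field arguments
\cite{bd,lise,drossel,wd1,wd2,recent}. On the torus it is held that, in exact
arithmetic, only single topplings survive \cite{drossel,wd2}. With open
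boundaries, Grassberger suggested that the invasion stops when the coupling
$\alpha$ is small \cite{grassberger}, while Wissel and Drossel argued that it
does not \cite{wd2}. Analytical solutions exist for random neighbors
\cite{random}, and convergence has been proved for homogeneous networks with
pulses of fixed size \cite{hh}. We know of no corresponding proofs for the
two-dimensional OFC model. In this paper we prove five statements about that
model, numbered (I)--(V). They establish the approach to periodicity, correct its
accepted description, exclude a halt of the invasion, and give marginal locking a
precise meaning.

Heights $h_i$, initially in $[0,1)$, rise at unit rate on a finite connected
bipartite lattice. Site $i$ has $z_i=4$ neighbors (a bulk site) or $z_i=3$ (a
boundary site). This covers the three geometries of MT: the torus, the cylinder
of $L\ge4$ rows with two open ends, and the torus with one vacancy. Periodic
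sides have even length, at least 4. A site that topples at height $h=1+e$ sends a
pulse $\alpha h$ to each neighbor. We call $e\ge0$ the overshoot. A bulk site is
then reset to $0$ and a boundary site to $\alpha-\Delta$, where
$0\le\Delta\le\alpha$. The usual open boundary is $\Delta=\alpha$. Smaller
$\Delta$ makes up for part of the missing pulse, and $\Delta=0$ is the
homogeneous case, in which we include the torus. We put $\Delta_i=\Delta$ on the
boundary and $\Delta_i=0$ in the bulk, and write
\begin{equation}
T=1-4\alpha,\qquad 0<\alpha<1/4 .
\end{equation}

An avalanche takes no time. It starts at an epicenter with $h=1$ and proceeds in
generations: the sites that have just received a pulse and have $h\ge1$ topple
together. Each generation lies on one sublattice, so neighbors always topple in a
definite order. If the drive brings several sites to threshold at once, any one
is chosen as epicenter. The others join its avalanche if it reaches them, and
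otherwise wait for it to end. Between avalanches all $h_i\le1$. Each toppling
dissipates at least $T$, so a finite time contains finitely many topplings.
Induction on generations gives $h\le1+4\alpha/T=1/T$, that is,
\begin{equation}
e\le4\alpha/T. \label{apriori}
\end{equation}
The size of an avalanche is its number of topplings. Every site has toppled by
time 1, and we consider only later times.

Our proofs use the {\em cycles} of a site, the stretches between its consecutive
topplings. If a cycle of site $i$ has length $\ell$ and contains $k$ pulses, sent
with overshoots $e_1,\dots,e_k$, it ends with overshoot
\begin{equation}
e=\ell-T-\Delta_i+\alpha(k-z_i)+\alpha\sum_{j=1}^k e_j . \label{cycle}
\end{equation}
Let the age $a_i$ be the time since $i$ last toppled. Between avalanches,
consider the oldest site, whose last toppling came first. It has since received a
pulse of at least $\alpha$ from every neighbor, so
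$1\ge h_i\ge a_i+4\alpha-\Delta_i$. Hence all ages and cycle lengths obey
\begin{equation}
a_i\le T+\Delta,\qquad \ell\le T+\Delta . \label{age}
\end{equation}
This use of the oldest site is borrowed from Herz and Hopfield \cite{hh}. We call
a toppling {\em late} if it ends a cycle with $\ell>T$.

Take an interval of duration $t$ whose ends fall between avalanches. In it, let
site $i$ topple $N_i$ times, $M_i$ of them late, and let $E_i\ge N_i$ be the sum
of its toppling heights. The interval is covered by $N_i$ cycles and one
unfinished cycle. Since $T+\Delta<1$, Eq.~(\ref{age}) gives
\begin{equation}
t-1<TN_i+\Delta M_i . \label{cover}
\end{equation}
The familiar energy balance \cite{mt,bd,wd2} gives
\begin{equation}
E_i\le t+1+\alpha\sum_{j\sim i}E_j+[\alpha(4-z_i)-\Delta_i]N_i , \label{balance}
\end{equation}
where $j\sim i$ runs over neighbors. Applied to the largest $E_i$, this yields
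\begin{equation}
E_i\le(t+1)/T\quad\mbox{for all }i. \label{Emax}
\end{equation}

We call a cycle {\em regular} if it contains exactly one pulse from each
neighbor. An orbit is {\em locked} if all cycles after some time are regular, so
that neighbors topple in strict alternation. Suppose that from some time on all
overshoots are at most $\varepsilon$, where
\begin{equation}
\Delta+3\alpha\varepsilon<\alpha . \label{crit}
\end{equation}
Then every cycle that starts after that time is regular. Indeed, $k<z_i$ is
impossible, since Eqs.~(\ref{cycle}) and (\ref{age}) would give
$e\le\Delta-\alpha+3\alpha\varepsilon<0$. An irregular cycle of $i$ must
therefore contain two successive pulses from one neighbor $j$. Between them lies
a cycle of $j$ with no pulse from $i$, which is again irregular. Repeating the
step would produce infinitely many strictly nested cycles from finitely many
topplings.

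We begin with the homogeneous system.

{\em (I) Let $\Delta=0$. For every $\alpha$ and every initial condition, the
overshoots of a site after time 1 sum to at most $2/T$, whatever the lattice
size. The orbit is locked, and the $n$th toppling of site $i$ has time and
overshoot}
\begin{equation}
t_i(n)=\theta_i+nT+O[(4\alpha)^n],\qquad e_i(n)=O[(4\alpha)^n], \label{conv}
\end{equation}
{\em for some constants $\theta_i$.}

The sum of the overshoots is $E_i-N_i$, which is less than $2/T$ by
Eqs.~(\ref{cover}) and (\ref{Emax}). The overshoots therefore tend to zero.
Eventually (\ref{crit}) holds, and the orbit locks. Equation (\ref{cycle}) then
reads
\begin{equation}
e+(T-\ell)=\alpha\sum_j e_j ,
\end{equation}
with at most four terms on the right and two nonnegative terms on the left. Let
$\varepsilon(t)$ be the largest overshoot at times $\ge t$. As $\ell\le T$, we
have $\varepsilon(t+T)\le4\alpha\varepsilon(t)$, and the deficits $T-\ell$ decay
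at the same rate. Also $t_i(n)\ge nT-{\rm const}$ by Eq.~(\ref{Emax}). Summing
the deficits gives Eq.~(\ref{conv}).

In particular, the asymptotic period does not change near $\alpha\approx0.18$,
where simulations begin to show multi-site avalanches on the torus
\cite{grassberger}. Such avalanches have been ascribed to rounding errors
\cite{drossel}. They can, however, persist in exact arithmetic.

{\em (II) For every $\alpha$ and every $S$, any sufficiently large torus has a
nonempty open set of initial conditions for which an avalanche of more than $S$
sites recurs once per period, forever. All its sites except the epicenter have
strictly positive overshoots, so these orbits never become exactly periodic.}

The idea is to store overshoot in a loop that loses it slowly, and to keep the
epicenter away from the loop by a long tail. Let $B$ consist of the square
$\{1,\dots,q\}^2$ and the path of $2q+5$ sites
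\[
(n_1,n_2)=(q+1,q),\ (q+2,q),\dots,(q+2,-1),\ (q+1,-1),\dots,(1,-1),\ (1,0).
\]
This path ends next to the corner $c=(1,1)$. The tail consists of sites
$k=0,\dots,m$ at $(k-m,1)$. Order the union $U$ of these sets as follows: first
the tail, by increasing $k$; then the square, by increasing $n_1+n_2$; then the
path. Let $\nu_k$ be the number of earlier neighbors in $U$ of a site $k\in U$.
It is positive except at site 0.

Give the sites of $U$ heights $1-\alpha\nu_k$. Give each other site $i$ a
distinct time $\theta_i\in(0,T)$ and the height $T-\theta_i+\alpha\nu_i'$, where
$\nu_i'$ counts its neighbors $j\notin U$ with $\theta_j>\theta_i$. This state
has period $T$. The set $U$ topples in one avalanche started at site 0, and the
other sites topple singly at the times $\theta_i$.

Now perturb all heights slightly. As long as this pattern is kept, site 0 has
$e_0=0$, and its cycle after the $n$th avalanche of $U$ has length
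$T-\alpha e_1(n)$. For the other sites of $U$, Eq.~(\ref{cycle}) becomes
\begin{equation}
e_k(n+1)=\alpha\sum_{l<k}e_l(n+1)+\alpha\sum_{l>k}e_l(n)-\alpha e_1(n),
\label{map}
\end{equation}
with sums over neighbors in $U$. This defines a linear map $e(n+1)=Ae(n)$.

The pattern is kept forever if $e(0)$ is small and all the vectors $A^ne(0)$ are
positive. For then Eq.~(\ref{map}) gives $\max e(n+1)\le4\alpha\max e(n)$, so the
total shift of every toppling time is small. Site 0 and the sites outside $U$
still receive their last pulse strictly before they reach threshold. Each other
site of $U$ stays below threshold until all $\nu_k$ pulses of the avalanche have
arrived, and then topples. Moreover, $e(0)$ is an invertible linear function of
the height perturbations on $U\setminus\{0\}$ at the moment site 0 first topples.
It is therefore enough to show that $A$ has a simple, strictly dominant
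eigenvalue $\mu>0$ with a positive eigenvector. The powers of $A/\mu$ are then
bounded, and $A^ne(0)$ stays positive for all $e(0)$ near that eigenvector.

Write an eigenvalue as $\alpha/x$, and consider the disk $|x|\le3/4$. On the
tail, the eigenvalue equation gives $e_k=p_ke_1$ for $k\le m+1$, where site $m+1$
is $c$ and
\begin{equation}
x(p_{k+1}-1)=p_k-\alpha p_{k-1},\qquad p_0=0,\quad p_1=1 .
\end{equation}
Let $\xi=x+\alpha x^2+\cdots$ and $\xi'=1/\alpha-\xi$ be the roots of
$\alpha s^2-s+x=0$. The series for $\xi$ has positive coefficients. Since
$\alpha+3/4<1$, we have $|\xi|\le\xi(3/4)<1$ and $|\xi'|>3$ on the disk. The
recursion gives $\sum_kp_ks^k=s/[(1-s)(1-s/\xi)(1-s/\xi')]$, so that
\begin{equation}
\xi^{k-1}p_k=\sum_{\substack{a,b\ge0\\ a+b<k}}\xi^a(\xi/\xi')^b
\;\longrightarrow\;\frac1{(1-\xi)(1-\xi/\xi')}
\end{equation}
uniformly on the disk as $k\to\infty$. Thus $p_k>0$ for $x>0$ and $k\ge1$. For
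large $m$, the functions $p_m/p_{m+1}$ and $1/p_{m+1}$ are analytic on the disk,
and they tend uniformly to $\xi$ and $0$.

Substituting $e_m=e_cp_m/p_{m+1}$ and $e_1=e_c/p_{m+1}$ leaves an equation
$e=K_m(x)e$ on $B$. As $m\to\infty$,
\begin{equation}
K_m(x)\longrightarrow K(x)=\alpha P+xP^{\top}+\alpha\xi(x)\Pi
\end{equation}
uniformly. Here $P_{kl}=1$ if $l$ is an earlier neighbor of $k$ and $P_{kl}=0$
otherwise, and $\Pi$ projects on $c$. For $x>0$ the matrix $K(x)$ is nonnegative
and irreducible. By the Perron-Frobenius theorem \cite{hj}, its spectral radius
$\rho(x)$ is a simple eigenvalue with positive left and right eigenvectors, and
it strictly decreases if any entry is lowered. Hence $\rho'(x)>0$. Since $P$ is
nilpotent, $\rho(0)=0$. The walks that cross the square from $c$ to $(q,q)$ and
return along the path give
\begin{equation}
[K(3/4)^{4q+4}]_{cc}\ge\alpha\binom{2q-2}{q-1}\left(\frac34\right)^{4q+3}.
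\end{equation}
Because $4(3/4)^4>1$, this exceeds 1 for large $q$. Fix such a $q$ with $q^2>S$.
Then $\rho(x_*)=1$ at some $x_*\in(0,3/4)$, and $x_*$ is a simple zero of
$\det(1-K)$. For any other $x$ with $|x|\le x_*$ we have $|K(x)|\le K(x_*)$
entrywise, and $|\xi(x)|<\xi(x_*)$. The spectral radius of $K(x)$ is then less
than 1. So $x_*$ is the only zero in a disk of slightly larger radius.

By Hurwitz's theorem, for large $m$ the function $\det(1-K_m)$ has exactly one
zero $x_m$ in that disk. It is simple, it is real by conjugation symmetry, and it
tends to $x_*$. Its null vector, suitably normalized, tends to the Perron vector
of $K(x_*)$. It is therefore positive, and so is its extension to the tail.
Finally, $\det(1-xA/\alpha)$ equals $\det(1-K_m)$ times the determinant of the
eliminated tail block, which is nonzero because $p_{m+1}\ne0$. Thus
$\mu=\alpha/x_m$ has the required properties, and (II) is proved. The open set may
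have very small volume, so there is no conflict with simulations from random
initial heights.

We next open the boundary. Let $y$ be the lattice distance from site $i$ to the
nearest boundary site.

{\em (III) Let $\Delta=\alpha$. For every $\alpha$ and every initial condition,
the number of late topplings of site $i$ in any interval of duration $t$
satisfies}
\begin{equation}
M_i>\alpha^yt-2/\alpha . \label{invade}
\end{equation}
{\em Just before any avalanche in which $i$ topples late, $i$ is joined to the
boundary by a path whose sites last toppled in order, from the boundary inward,
within a total time less than $\alpha$.}

Put $D_i=(t+1)/T-E_i$, which is nonnegative by Eq.~(\ref{Emax}). Equation
(\ref{balance}) becomes
\begin{equation}
D_i\ge\alpha(4-z_i)(t+1)/T+\alpha\sum_{j\sim i}D_j .
\end{equation}
Following a shortest path from the boundary, we obtain
$D_i\ge\alpha^{y+1}(t+1)/T$. So $TN_i\le(t+1)(1-\alpha^{y+1})$, and
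Eq.~(\ref{cover}) gives Eq.~(\ref{invade}). For the second assertion, note that a
bulk site with $a_i>T$ and $h_i\le1$ cannot have received four pulses since it
last toppled. It therefore has an older neighbor. Passing repeatedly to older
neighbors, we must arrive at the boundary. All ages along the way lie in
$(T,T+\alpha]$ by Eq.~(\ref{age}). This proves (III).

No site can therefore keep the period $T$ for as long as $2\alpha^{-y-1}$, and
there is no critical coupling below which a periodic core survives. Each late
toppling also requires a correlation that reaches the boundary. If the ages were
independent with a common continuous distribution, such an ordered path would
have probability at most $4^y/(y+1)!$. For large $y$ this is far below the rate
$\alpha^y$ guaranteed by Eq.~(\ref{invade}).

On an open chain of $L$ sites the path produces a single avalanche. The proof of
(III) holds there with 4 replaced by 2, so that $T=1-2\alpha$ and
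$0<\alpha<1/2$. Take $i$ at the center. Every other site of the path has age
above $T$ and has received a pulse from its younger neighbor, so its height
exceeds $1-\alpha$. The first of these sites to topple brings down all the rest.
Hence avalanches of at least $\lfloor(L-1)/2\rfloor$ sites recur forever on every
orbit of the chain. Wissel and Drossel found such avalanches numerically
\cite{wd1}.

To see how the boundary synchronizes a two-dimensional lattice, we now vary its
strength. Locking by a weak inhomogeneity is known analytically for two sites
\cite{socolar,mt} and numerically for disordered lattices \cite{mousseau}. Let
the lattice have $V$ sites, $V_b>0$ of them on the boundary, and define
\begin{equation}
f=\frac{1-4\alpha}{1-\alpha}.
\end{equation}

{\em (IV) For any $\alpha$, let $0<\Delta<f\alpha$ be switched on at a
sufficiently late time of any orbit with $\Delta=0$. Alternatively, let
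$0<\Delta<\alpha(1-16\alpha)/T$, with an arbitrary initial condition. Then the
orbit is locked. Once it is locked, each site topples late in every interval of
duration $(y+2)/(f\Delta)$. In the long run, at least a fraction $f$ of the
topplings of every site belong to avalanches started at the boundary, and the
mean size of these avalanches is at least $fV/V_b$.}

In the second case, locking follows from Eqs.~(\ref{apriori}) and (\ref{crit}).
In the first, take $\varepsilon=\Delta/T$, for which (\ref{crit}) is exactly the
condition $\Delta<f\alpha$. By (I), we may assume that all cycles ending in the
unit of time before the switch are regular, with $e\le\varepsilon$. The same then
holds for each later cycle, by induction on the order of topplings. If the cycle
were irregular, the argument following Eq.~(\ref{crit}) would find an irregular
cycle inside it, ending earlier. Since it is regular, Eqs.~(\ref{cycle}) and
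(\ref{age}) give $e\le\Delta+4\alpha\varepsilon=\varepsilon$. A cycle that began
before the switch has $\Delta_i=0$, which affects none of these bounds.

In any locked orbit, a late toppling belongs to an avalanche started at the
boundary. To see this, let $j$ trigger $i$, meaning that $j$ is a neighbor of $i$
in the preceding generation. The cycle of $i$ contains no other pulse from $j$.
So the cycle of $j$ began earlier and is at least as long. Tracing the avalanche
back, we find that its epicenter is late. But a bulk epicenter has $e=0$ and a
regular cycle, so $\ell\le T$ by Eq.~(\ref{cycle}).

It remains to count the late topplings. For a boundary site $b$,
Eqs.~(\ref{balance}) and (\ref{Emax}) give
$(1-\alpha+\Delta)N_b\le(t+1)(1+3\alpha/T)$, or
\begin{equation}
N_b\le\bar N\equiv\frac{t+1}{T+f\Delta}.
\end{equation}
Alternation implies $N_i\le\bar N+y$. Equation (\ref{cover}) then yields
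\begin{equation}
M_i>f\bar N-\frac{y+2}{\Delta}.
\end{equation}
Since $\bar N>t$, this gives the stated waiting time, and letting $t\to\infty$
gives the fraction $f$. At most $V_b\bar N$ avalanches start at the boundary, and
they contain at least $fV\bar N-{\rm const}$ topplings. This proves (IV).

The invasion is now at least linear in time. The mean size of the boundary
avalanches is at least $fL/2$ on the cylinder. Around a single weakened vacancy
it is at least $fV/4$, a fixed fraction of the whole lattice, although every
toppling dissipates. The allowed inhomogeneity need not be small: $f\approx0.77$
at $\alpha=0.07$, and $f\to1$ as $\alpha\to0$. Nevertheless, the result fails for
the fully open boundary.

{\em (V) On the cylinder with $\Delta=\alpha\le0.16$, no orbit is locked.}

Suppose that one is. We show that the bulk would then topple faster than the
boundary. Let $u$ and $u_b$ be the upper limits, as $t\to\infty$, of all
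overshoots and of the boundary overshoots. They are finite by
Eq.~(\ref{apriori}). A boundary site has two boundary neighbors and one bulk
neighbor. Equations (\ref{cycle}) and (\ref{age}) therefore give
$u\le\alpha+4\alpha u$ and $u_b\le\alpha(2u_b+u)$. Hence
\begin{equation}
\alpha(2u_b+u)\le\frac{\alpha u}{1-2\alpha}\le\frac{\alpha^2}{(1-2\alpha)T}
<\frac{2\alpha}{3},
\end{equation}
where the last step uses $\alpha\le0.16$. By Eq.~(\ref{cycle}), there is a
$d>\alpha/3$ such that all boundary cycles eventually have $\ell\ge T+d$.

This bound spreads to the bulk. If $j$ triggers $i$, their next cycles begin at
the same time, and that of $i$ must contain the next toppling of $j$. So every
site in an avalanche started at the boundary has a next cycle with $\ell\ge T+d$.
Its next toppling is late, and thus belongs again to an avalanche started at the
boundary. By (III), every site topples late at arbitrarily large times.
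Eventually, then, all cycles have $\ell\ge T+d$.

Let $w$ be the lower limit of the bulk overshoots. A bulk site has at least three
bulk neighbors, so Eq.~(\ref{cycle}) gives $w\ge d+3\alpha w$. Thus
$3w>\alpha/(1-3\alpha)$. The oldest {\em bulk} site has received a pulse from
each of its bulk neighbors, and its height between avalanches is at most 1. This
bounds all bulk ages, so that bulk cycles satisfy
\begin{equation}
\limsup\ell\le1-3\alpha(1+w)<T_b,\qquad
T_b\equiv1-3\alpha-\frac{\alpha^2}{1-3\alpha}.
\end{equation}
On the other hand, apply Eqs.~(\ref{balance}) and (\ref{Emax}) to the boundary
site $b$ with the largest $E_b$. They give
$(1-2\alpha)E_b\le(t+1)(1+\alpha/T)$, which is $E_b\le(t+1)/T_b$. Boundary sites
thus topple at a rate of at most $1/T_b$, and bulk sites at a strictly larger
rate. This contradicts alternation and proves (V). The range covers both
couplings simulated by MT. Bottani and Delamotte gave a different, heuristic
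argument against stable synchronization for $\alpha>0.21$ \cite{bd}.

To summarize, we have derived the synchronization scenario of MT from the OFC
rules themselves. The homogeneous system always approaches period $1-4\alpha$,
though it need not reach it or break into single topplings. An open boundary
destroys this periodicity at every depth. On a cylinder of any size with small
$\alpha$, every orbit locks when $\Delta/\alpha<1-12\alpha/(1-4\alpha)$, and none
locks when $\Delta/\alpha=1$. The reason that the open boundary is so close to
the edge is visible in Eq.~(\ref{crit}). To leading order, the delay caused by
one missing neighbor equals the largest delay that one withheld pulse can impose
on a bulk site. We have not proved a power law for the avalanche sizes at
$\Delta=\alpha$, nor that two-dimensional avalanches reach the system size there.
Our bound on the invasion distance in that case is only logarithmic in time,
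whereas simulations indicate a power \cite{mt,lise,wd2}. Progress on these
questions will require the statistics of the irregular cycles, which by (V) never
cease.

\end{document}
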